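\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\se}{\succsim}
\DeclareMathOperator{\Span}{span}
\newcommand{\axiom}[2]{\begin{description}\item[#1] #2\end{description}}

\title{The limits of axiomatization in expected utility theory without the completeness axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

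\begin{document}
\maketitle

\begin{abstract}
\noindent
For complete preferences on a mixture space, independence and mixture continuity characterize the existence of an expected utility representation. For incomplete preferences, represented by sets of utility functions, these axioms are too weak. We prove that no axiom of the usual kind can close the gap. Take any condition that quantifies over lotteries, real numbers and sequences of these, and also, universally, over arbitrary sets of them. We construct a continuous Borel preorder on simple lotteries that satisfies the condition if and only if it has no representation. The same preorder defeats the condition as an answer to Aumann's problem of when there is a single strictly increasing utility function. The underlying reason is that both problems are $\Sigma^2_1$-complete. In particular, one explicit preorder has a representation if and only if the continuum hypothesis holds. On arbitrary mixture spaces, an axiomatization by sentences of unrestricted infinite length exists if and only if there is an $\omega_1$-strongly compact cardinal. We end with two positive results. The classical axioms characterize unanimity outside a negligible set of utility functions, and a countable form of independence turns this into outright unanimity.
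\end{abstract}

\section{Introduction}\label{s:intro}

Expected utility theory owes much of its authority to the form of its main theorem. Whether a preference relation has a utility function appears to be a question about a vast space of functions, yet it is settled by a few axioms that mention only lotteries and probabilities. One of those axioms, completeness, has been under suspicion from the start, and since \citet{Au62} there has been a sustained effort to prove a theorem of the same form without it. This paper shows that, in the generality of the classical theory, there is no such theorem.

We adopt the setting of \citet{MMT21}. Preferences are a preorder $\se$ on a mixture space $M$. By the embedding theorem of \citet{Ha54}, we may take $M$ to be a convex subset of a real vector space, and we write $x\alpha y$ for $\alpha x+(1-\alpha)y$. A function $u\colon M\to\R$ is \emph{mixture preserving} if $u(x\alpha y)=\alpha u(x)+(1-\alpha)u(y)$ throughout. It is \emph{increasing} if $u(x)\geq u(y)$ whenever $x\se y$, and \emph{strictly increasing} if also $u(x)>u(y)$ whenever $x\succ y$. The literature has pursued two kinds of representation, a multi-representation and an Aumann utility:
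\axiom{MR}{For some nonempty set $\UU$ of mixture-preserving functions, $x\se y$ holds exactly when $u(x)\geq u(y)$ for every $u\in\UU$.}
\axiom{AU}{Some mixture-preserving function is strictly increasing.}

For a complete preorder, each of these is equivalent to strong independence together with mixture continuity \citep{HM53}. McCarthy, Mikkola and Thomas showed that, without completeness, these two axioms still give MR and AU in countable dimension, but fail to do so in uncountable dimension. They found a further axiom, countable domination, that is sufficient for MR but far from necessary. This left the central problem of finding a nontrivial condition that is both necessary and sufficient.

Our main result, Theorem~\ref{t:main}, is that no axiom of the usual kind solves this problem, either for MR or for AU. The class of axioms is generous. An axiom may quantify in any way over lotteries, numbers, sequences and countable sets. It may be an infinite list of such conditions. It may also forbid uncountable configurations of lotteries, so that money pump arguments are included. For each such axiom we construct a preorder on simple lotteries about which the axiom gives the wrong answer. The preorder has a Borel graph, and its upper and lower sets are polytopes.

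The explanation is Theorem~\ref{t:univ}. Consider any statement asserting that there is a set of real numbers with some property expressible in analysis. The theorem translates it into a preorder that is representable exactly when the statement is true. The representation problem is therefore as hard as its definition allows. One consequence is that the standard axioms of set theory cannot decide whether a certain explicit preorder has a representation.

One might hope to escape by allowing axioms of uncountable length. Theorem~\ref{t:large} determines exactly when this works on arbitrary mixture spaces: it works if and only if a certain large cardinal exists.

Section~\ref{s:main} states these results and compares them with earlier work. Section~\ref{s:scope} discusses which axioms they cover. Section~\ref{s:proofs} gives the constructions and derives the theorems from a few auxiliary results. Section~\ref{s:positive} turns to what can be axiomatized. Appendix~\ref{s:coding} deals with coding, and appendix~\ref{s:aux} proves the auxiliary results. Throughout we work in ZFC, the usual set theory with the axiom of choice.

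\section{Main results}\label{s:main}

The two classical axioms are strong independence and mixture continuity. We use them in the form given by \citet{MMT21}.
\axiom{SI}{If $0<\alpha<1$, then $x\se y$ is equivalent to $x\alpha z\se y\alpha z$.}
\axiom{MC}{We have $y\se z$ whenever $x\alpha y\succ z$ for every $\alpha\in(0,1]$.}
A preorder satisfying SI is a \emph{mixture preorder}, and $(M,\se)$ is then a \emph{preordered mixture space}. We also consider a representation that implies both MR and AU.
\axiom{SMR}{MR holds with a set $\UU$ all of whose members are strictly increasing.}

Let $\Delta$ be the mixture space of simple lotteries, that is, finitely supported probability measures, on $\R$. The real numbers serve only as labels for prizes. We give $\Delta$ the Borel structure of the narrow topology (convergence in distribution). Call a mixture preorder on $\Delta$ \emph{tame} if its graph is Borel and, for each $q$, the sets $\{p:p\se q\}$ and $\{p:q\se p\}$ are polytopes, that is, convex hulls of finite sets. A tame preorder satisfies MC. Its upper and lower sets are compact, and hence closed, both in the narrow topology and in the weak topology generated by all mixture-preserving functions.

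To prove that no axiom characterizes MR, we must say what an axiom is. Real numbers, simple lotteries, and sequences of these can all be coded by elements of $2^\N$. A \emph{formula of analysis} is a formula of second-order arithmetic. Thus its variables range over $\N$ and over $2^\N$, and its atomic formulas have the forms $s=s'$, $s<s'$ and $\xi(s)=1$, where $s,s'$ are number terms built with $+$ and $\times$. We allow constants for particular elements of $\N$ and $2^\N$. We also allow a predicate $\se$, applied to codes of lotteries, and a predicate $S$, standing for a subset of $2^\N$, where these are displayed. A formula is \emph{arithmetical} if all its quantifiers range over $\N$. For sentences $\chi$ and $\theta$ of analysis, we use the following terms.
\begin{itemize}[nosep]
\item An \emph{ordinary axiom} is a condition of the form $\chi(\se)$.
\item A \emph{universal axiom} is a condition of the form `$\chi(\se,S)$ for every $S\subset2^\N$'.
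\item An \emph{existence statement} has the form `$\theta(S)$ for some $S\subset2^\N$'.
\end{itemize}
In logical notation the last two classes are $\Pi^2_1$ and $\Sigma^2_1$. Every ordinary axiom is a universal axiom, and section~\ref{s:scope} explains why the familiar axioms of decision theory are ordinary.

\begin{thm}\label{t:main}
For every universal axiom $\Psi$ there is a tame mixture preorder on $\Delta$ that either
\begin{enumerate}[nosep,label=(\alph*)]
\item satisfies SMR and violates $\Psi$, or
\item satisfies $\Psi$ and violates both MR and AU.
\end{enumerate}
Hence none of MR, AU and SMR is equivalent to a universal axiom, even for tame preorders.
\end{thm}

For a Borel preorder on $\Delta$, each of MR, AU and SMR is itself an existence statement. Indeed, one utility function for each pair of lotteries is enough, and such a family can be coded by a single set $S$. The next theorem says that all existence statements arise in this way.

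\begin{thm}\label{t:univ}
To each existence statement $\sigma$ one can assign a tame mixture preorder $\se_\sigma$ on $\Delta$ for which
\[
\sigma\text{ is true}\iff\mathrm{MR}\iff\mathrm{AU}\iff\mathrm{SMR}.
\]
The relation $p\se_\sigma q$ is defined by a single arithmetical formula in the codes of $\sigma$, $p$ and $q$.
\end{thm}

The last sentence is essential. It means that $\se_\sigma$ is written down without knowing whether $\sigma$ is true, and that the way it ranks two given lotteries does not depend on the surrounding model of set theory. Write CH for the continuum hypothesis.

\begin{cor}\label{c:CH}
There is an explicitly defined tame mixture preorder on $\Delta$ for which each of MR, AU and SMR is equivalent to CH. So if ZFC is consistent, it can neither prove nor refute that this preorder has a representation.
\end{cor}

Our last main result concerns all mixture spaces, and axioms of any length. An \emph{infinitary axiom} is a sentence of the logic $L_{\infty,\infty}$ in the language of preordered mixture spaces. Its terms are built from variables by the operations $x\alpha y$, one for each $\alpha\in[0,1]$. Its atomic formulas compare two terms by $=$ or $\se$. One may negate, form the conjunction or disjunction of any set of formulas, and quantify over any set of variables at once. In particular, any set of infinitary axioms can be combined into one.

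Write $M(A)$ for the convex hull of $A\subset M$. Given a cardinal $\kappa$, say that $(M,\se)$ is \emph{$\kappa$-locally representable} if the restriction of $\se$ to $M(A)$ satisfies MR for every nonempty $A$ with $|A|<\kappa$. An uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if every proper $\kappa$-complete filter, on any set, extends to a countably complete ultrafilter \citep{BM14a}.

\begin{thm}\label{t:large}
The following are equivalent.
\begin{enumerate}[nosep,label=(\alph*)]
\item Some infinitary axiom is equivalent to MR for all preordered mixture spaces.
\item For some $\kappa$, every $\kappa$-locally representable preordered mixture space satisfies MR.
\item There is an $\omega_1$-strongly compact cardinal.
\end{enumerate}
\end{thm}

Condition (c) implies that there is a measurable cardinal, so it is not provable in ZFC if ZFC is consistent. Even when it holds, the axiom in (a) must be at least as long as the first measurable cardinal (Remark~\ref{r:length}).

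\subsection{Related literature}

The standard sufficient conditions for MR restrict either the preorder or the utility functions. \citet{SB98} assume that the positive cone has a relative algebraic interior point, and \citet[Thm.~2.4]{MMT21} weaken this to countable domination.\footnote{Our references to that paper use the numbering of its arXiv version.} \citet{DMO04} obtain continuous utility functions on a compact prize space. \citet{Ev08}, \citet{Le22} and \citet{OW23} treat other classes of lotteries and utility functions. For AU in infinite dimension, see \citet{Ka63}. Theorem~\ref{t:main} explains why results of this type do not extend to a general characterization.

The closest earlier results are counterexamples to particular axioms. Adapting a construction of \citet{Kl53}, \citet[Thms.~2.2 and 2.5]{MMT21} show that neither MC nor closedness of the upper and lower sets in the weak topology implies MR. \citet{Le22} shows that sequential closedness of the graph does not imply MR for simple lotteries over an uncountable set. Theorem~\ref{t:main} deals with all universal axioms at once. The budget constraints and the averaging argument in our Proposition~\ref{p:cone} descend from Klee's example.

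McCarthy, Mikkola and Thomas also propose closedness of the graph in the weak topology as a candidate for a necessary and sufficient condition. That condition asserts the existence of mixture-preserving functions, namely those defining a neighbourhood of each pair outside the graph. It is therefore not in the form of a universal axiom, and we do not study it here. Our theorem shows that no characterization of MR can dispense with an existential quantifier of this order.

Negative results about axiomatization in measurement theory go back to \citet{SS58}. They concern finite structures and finite sets of axioms, and can typically be circumvented by an infinite list of cancellation conditions; \citet{CES17} give a general result of this positive kind for finite data. In our setting infinite lists do not help.

Several ideas come from logic. The use of a completeness theorem to exclude characterizations follows the example of \citet{TV21} for Borel graphs. \citet{BHMSY19} use the independence of CH to a similar end in learning theory. Theorem~\ref{t:large} is modelled on characterizations of $\omega_1$-strong compactness by abelian groups and by reflection properties \citep{EA87,BM14a,BM14b}; see \citet{FH26} for related work on list colourings.

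\section{The scope of the impossibility}\label{s:scope}

\subsection{Axioms that are covered}

On $\Delta$, the conditions SI, MC and completeness are ordinary axioms, since they quantify over finitely many lotteries and weights. So are the Archimedean axiom and its variants. Countable domination and order separability assert that there is a countable set with a certain property. A countable set has a code, so these are ordinary too. The same goes for closedness of the graph under narrowly convergent sequences. An ordinary axiom is also free to use the order, topology and arithmetic of the prizes.

Universal axioms add the power to say that no configuration of a given kind exists, where the configuration may be an arbitrary set of lotteries, a relation between them, or a real-valued function on them. In finite dimension, Farkas' lemma shows that when a system of linear inequalities has no solution, there is a configuration that certifies this. Theorem~\ref{t:main} says that the failure of MR has no comparable certificates, even uncountable ones, whose validity can be checked by a formula of analysis.

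Finally, a countable list of universal axioms, say `$\chi_k(\se,S)$ for every $S$' for $k\in\N$, is equivalent to a single one. Code the list by a constant. The single axiom says that for all $S$ and $T$, if $T$ obeys Tarski's recursive clauses for truth in the structure $(\N,2^\N,\se,S)$, then $T$ contains each $\chi_k$.

\subsection{Restrictions that escape}

The theorem is about the general problem, and it leaves room for characterizations in special cases. For instance, suppose that the prizes are sums of money and that a mixture preorder on $\Delta$ respects first-order stochastic dominance. Then the pairs $(\delta_n,\delta_{-n})$ witness countable domination, and MC is equivalent to MR \citep[Thm.~2.4]{MMT21}. Our examples are accordingly not monotone in the labels of the prizes. One may also restrict the utility functions.

\begin{rem}\label{r:bounded}
A mixture preorder has a multi-representation by \emph{bounded} mixture-preserving functions if and only if $x\se y$ holds whenever there are $z_n,w_n\in M$ and $\alpha_n\to0$ with $z_n\alpha_nx\se w_n\alpha_ny$ for all $n$. Necessity is clear. For sufficiency, the condition says that the positive cone (section~\ref{s:cones}) is closed for the seminorm given by the gauge of $M-M$, and the Hahn--Banach theorem applies. Compare \citet{Ev08} and \citet{Le22}. So unbounded utility functions, which cause no difficulty for complete preferences over simple lotteries, are essential to the impossibility of axiomatizing MR.
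\end{rem}

\section{Proofs of main results and discussion}\label{s:proofs}

\subsection{From cones to lotteries}\label{s:cones}

We use the following standard facts \citep[\S4.1 and Prop.~4.1]{MMT21}. Let $V=\Span(M-M)$. Every element of $V$ is a positive multiple of some $x-y$ with $x,y\in M$. Mixture preorders on $M$ correspond to convex cones $C\subset V$ by
\[
x\se y\iff x-y\in C,
\]
and $C$ is called the \emph{positive cone}. Up to additive constants, the mixture-preserving functions on $M$ are the restrictions of linear functionals. Such a function is increasing exactly when the functional is nonnegative on $C$. Finally, MC holds if and only if $C$ is \emph{algebraically closed}: it contains $v$ whenever it contains a half-open segment $(v,w]$.

Our examples are most easily described as cones. Let $\R^{(Z)}$ be the vector space with basis $Z$, where $|Z|\leq 2^{\aleph_0}$. Call a convex cone $K\subset\R^{(Z)}$ \emph{locally polyhedral} if every finite subset of $Z$ lies in a finite $Z'\subset Z$ such that $K\cap\Span Z'$ is a finitely generated cone. Call a linear functional \emph{$K$-positive} if it is nonnegative on $K$. Give each $z\in Z$ two prizes $z^+,z^-\in\R$, all these prizes being distinct, and let $J$ be the linear injection with $J(z)=\delta_{z^+}-\delta_{z^-}$. Define a mixture preorder on $\Delta$ by
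\[
p\se_Kq\iff p-q\in J(K).
\]

\begin{lemma}\label{l:transfer}
Let $K\subset\R^{(Z)}$ be a locally polyhedral cone.
\begin{enumerate}[nosep,label=(\roman*)]
\item The upper and lower sets of $\se_K$ are polytopes.
\item Suppose that for each $c\notin K$ some $K$-positive functional is negative at $c$. Then $\se_K$ satisfies MR. If, in addition, some linear functional is strictly positive on $K\setminus\{0\}$, then $\se_K$ satisfies SMR.
\item Suppose that $t\in Z\cap K$, that $-t\notin K$, and that every $K$-positive functional vanishes at $t$. Then $\se_K$ violates MR and AU.
\end{enumerate}
\end{lemma}

We will repeatedly use Farkas' lemma in this form: a vector in a finite-dimensional space lies outside a finitely generated cone if and only if some linear functional is negative at the vector and nonnegative on the generators.

Before the general construction, we give an elementary example that shows how set theory enters.

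\begin{example}\label{ex:sierp}
By a \emph{line} we mean a line in $\R^3$ parallel to a coordinate axis. An \emph{assignment} on a set of points chooses for each of them a line through it, with no line chosen infinitely often. \citet{Si51} proved that there is an assignment on $\R^3$ if and only if CH holds.

Let $Z$ consist of a symbol $t$, a symbol $g_\ell$ for each line $\ell$, and a symbol $w_{\ell x}$ for each line $\ell$ and point $x\in\ell$. Let $K$ be generated by
\[
t,\qquad \sum_{\ell\ni x}w_{\ell x}-t\quad(x\in\R^3),\qquad g_\ell-\sum_{x\in F}w_{\ell x}\quad(F\subset\ell\text{ finite}).
\]
Informally, the three lines through each point must share a cost $t$, and each line has a finite budget. We claim that $\se_K$ satisfies MR if and only if CH holds.

For a box $E=E_1\times E_2\times E_3$, possibly empty, let $Z_E$ consist of $t$, the $g_\ell$ with $\ell$ meeting $E$, and the $w_{\ell x}$ with $x\in E$. Let $E$ be finite, and let $u$ be a functional on $\Span Z_E$ that is nonnegative on the generators in that space. Suppose that a larger box $E'$ has an assignment. Only finitely many points are assigned to lines meeting $E$, and each point outside $E$ lies on a line missing $E$. So we may suppose that all points of $E'\setminus E$ are assigned to lines missing $E$. For such a point $x$, put $u(w_{\ell x})=u(t)$ for its assigned line and $u(w_{\ell x})=0$ for the other two. For a new line $\ell$, let $u(g_\ell)$ be $u(t)$ times the number of points assigned to it. The extended $u$ is nonnegative on all generators in $\Span Z_{E'}$.

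Finite boxes always have assignments. So by Farkas' lemma, $K\cap\Span Z_E$ is generated by the finitely many generators that it contains. Thus $K$ is locally polyhedral and $-t\notin K$. Under CH we may take $E'=\R^3$, and Lemma~\ref{l:transfer}(ii) gives MR. Conversely, a $K$-positive $u$ with $u(t)=1$ yields an assignment on $\R^3$: choose for each $x$ a line with $u(w_{\ell x})\geq\frac13$. So if CH fails, Lemma~\ref{l:transfer}(iii) applies.
\end{example}

\subsection{Proofs of main results}

\subsubsection{Theorem~\ref{t:univ}}\label{s:univ}

The construction has three steps. We pass from the statement $\sigma$ to constraints on integer variables, then to linear inequalities, and then to a cone. The propositions that verify the steps are proved in appendix~\ref{s:aux}.

\paragraph{From statements to constraints.}
A \emph{constraint problem} consists of a set $X$ of variables and a set of constraints. Each constraint is a condition on the values in $\N$ of a specified finite set of variables. A \emph{solution} is a function $h\colon X\to\N$ meeting all the constraints.

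Let $\sigma$ be `$\theta(S)$ for some $S$'. We consider sentences of analysis with the predicate $S$ and with constants. We write them using $\wedge,\vee,\forall,\exists$, with negation applied only to atomic formulas, and we put $\theta$ in this form. A \emph{literal} is an atomic sentence or the negation of one. For each sentence $\psi$, let $X$ contain a variable $T_\psi$, variables $W_{\psi,k}$ for $k\in\N$, and variables $D_{\psi,x}$ for $x\in2^\N$. Say that $h$ \emph{asserts} $\psi$ if $h(T_\psi)\neq0$. The constraints are all instances of the following rules, where $k\in\N$ and $x\in 2^\N$.
\begin{enumerate}[nosep,label=(C\arabic*)]
\item The sentence $\theta$ is asserted.
\item No false literal without $S$ is asserted. The literals $x\in S$ and $x\notin S$ are not both asserted.
\item If a conjunction is asserted, so is each conjunct. If a disjunction is asserted, so is some disjunct. If a universally quantified sentence is asserted, so is each instance.
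\item If $\psi=\exists n\,\chi(n)$ is asserted, where $n$ is a number variable, and $h(W_{\psi,0})=k$, then $\chi(k)$ is asserted.
\item If $\psi=\exists\xi\,\chi(\xi)$ is asserted, where $\xi$ ranges over $2^\N$, and $\chi(x)$ is not asserted, and $h(D_{\psi,x})=k$, then $h(W_{\psi,k})\not\equiv x(k)\pmod2$.
\end{enumerate}
Each instance involves at most four variables. These are the usual conditions on a Hintikka set, except that (C5) lets a witness in $2^\N$ be named one digit at a time.

\begin{prop}\label{p:logic}
This constraint problem has a solution if and only if $\sigma$ is true.
\end{prop}

\paragraph{From constraints to inequalities.}
For finite $A\subset X$, let $P_A$ be the set of $s\in\N^A$ that meet every constraint whose variables all lie in $A$. Let $Y$ be the set of pairs $y=(A,\varphi)$, where $A\subset X$ is finite and $\varphi\colon\N^A\to\N$ is any function. If $s$ is defined on a superset of $A$, write $y(s)=\varphi(s|_A)$. We treat the elements of $Y$ as unknowns, and consider formal inequalities
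\begin{equation}\label{eq:ineq}
a_1y_1+a_2y_2+a_3y_3\geq b,\qquad a_j\in\{-1,0,1\},\quad b\in\{-1,2\},
\end{equation}
where the $y_j=(A_j,\varphi_j)$ need not be distinct. Let $\II$ be the set of those for which
\[
a_1y_1(s)+a_2y_2(s)+a_3y_3(s)>b\quad\text{for all }s\in P_{A_1\cup A_2\cup A_3}.
\]
A \emph{solution} of $\II$ is a function $r\colon Y\to\R$ with $\sum_ja_jr(y_j)\geq b$ for each member of $\II$. It is \emph{strict} if all these inequalities are strict.

\begin{prop}\label{p:linear}
If the constraint problem has a solution, then $\II$ has a strict solution. If it has no solution, then $\II$ has no solution.
\end{prop}

The difficulty here is that linear inequalities allow mixing, so that a solution of $\II$ might describe only a random assignment of values. But $Y$ contains functions of arbitrarily fast growth, and these force each finite set of variables to have only finitely many possible values. Compactness then removes the randomness. The relevant fact, familiar from the study of positive functionals on function spaces \citep{He50}, will also be needed for Theorem~\ref{t:large}.

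\begin{lemma}\label{l:additive}
Let $I$ be a set and let $L\colon\N^I\to[0,\infty)$ be additive. Define a finitely additive measure on $I$ by $m(E)=L(1_E)$. Then
\begin{enumerate}[nosep,label=(\roman*)]
\item there is no infinite sequence of disjoint sets of positive measure;
\item every countable union of null sets is null.
\end{enumerate}
\end{lemma}

\paragraph{From inequalities to a cone.}
We cannot simply take the cone generated by $\II$. It need not be algebraically closed. Moreover, MR requires a rich supply of solutions, and not merely one. To overcome both problems, we make uncountably many copies of each unknown, and allow copies to pay for violated inequalities out of finite budgets.

Let $\Lambda=Y\times2^\N$. We call $v=(y,i)\in\Lambda$ a \emph{copy} of $y$ and write $\bar v=y$. Let $Z$ consist of a symbol $t$, symbols $f_v$ and $g_v$ for $v\in\Lambda$, and symbols $w_{vv'}$ for distinct $v,v'\in\Lambda$. Let $K\subset\R^{(Z)}$ be the convex cone generated by the following vectors:
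\begin{enumerate}[nosep,label=(G\arabic*)]
\item $t$;
\item $g_v-\sum_{v'\in F}w_{vv'}$, for $v\in\Lambda$ and finite, possibly empty, $F\subset\Lambda\setminus\{v\}$;
\item $\sum_ja_jf_{v_j}+\sum_{j\neq l}w_{v_jv_l}-bt$, for distinct copies $v_1,v_2,v_3$ such that $\sum_ja_j\bar v_j\geq b$ belongs to $\II$.
\end{enumerate}
For $E\subset\Lambda$, let $Z_E$ consist of $t$ and the symbols whose subscripts all lie in $E$. Let $K_E$ be the cone generated by those generators that lie in $\Span Z_E$. There are finitely many of them when $E$ is finite.

\begin{prop}\label{p:cone}
For any set $\II$ of inequalities of the form \eqref{eq:ineq}, the following hold.
\begin{enumerate}[nosep,label=(\roman*)]
\item $K\cap\Span Z_E=K_E$ for each finite $E$. In particular, $K$ is locally polyhedral and $-t\notin K$.
\item If $\II$ has a solution, then for each $c\notin K$ some $K$-positive functional is negative at $c$.
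\item If $\II$ has a strict solution, then some linear functional is strictly positive on $K\setminus\{0\}$.
\item If $\II$ has no solution, then every $K$-positive functional vanishes at $t$.
\end{enumerate}
\end{prop}

\begin{proof}[\bf Proof of Theorem~\ref{t:univ}]
Carry out the three steps, starting from $\sigma$, and let $\se_\sigma$ be $\se_K$. Appendix~\ref{s:coding} specifies the prizes $z^\pm$ and checks that the definition is arithmetical in the codes of $\sigma$, $p$ and $q$. In particular the graph is Borel. By Proposition~\ref{p:cone}(i) and Lemma~\ref{l:transfer}(i), the preorder is tame.

If $\sigma$ is true, then $\II$ has a strict solution, by Propositions~\ref{p:logic} and~\ref{p:linear}. Parts (ii) and (iii) of Proposition~\ref{p:cone}, with Lemma~\ref{l:transfer}(ii), give SMR, and hence MR and AU. If $\sigma$ is false, then $\II$ has no solution. Parts (i) and (iv) of Proposition~\ref{p:cone}, with Lemma~\ref{l:transfer}(iii), show that MR and AU fail, and hence so does SMR.
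\end{proof}

\subsubsection{Theorem~\ref{t:main} and Corollary~\ref{c:CH}}

We diagonalize, applying Theorem~\ref{t:univ} to a statement which says that its own preorder violates $\Psi$.

\begin{proof}[\bf Proof of Theorem~\ref{t:main}]
Let $\Psi$ be `$\chi(\se,S)$ for every $S$'. We may assume that $\chi$ contains just one constant $\eta\in2^\N$. Effectively enumerate, as $\theta_0(S,n),\theta_1(S,n),\ldots$, the formulas of analysis that use the predicate $S$, have no constants from $2^\N$ other than $\eta$, and have no free variables other than the number variable $n$. Let $\sigma_k$ be the statement `$\theta_k(S,k)$ for some $S$'.

The code of $\sigma_k$ is computable from $k$ and $\eta$. So by Theorem~\ref{t:univ}, there is one formula $\rho(n,p,q)$, with constant $\eta$, that expresses $p\se_{\sigma_n}q$. Replace each occurrence of $\se$ in $\neg\chi(\se,S)$ by $\rho(n,\cdot,\cdot)$, renaming bound variables as needed. The result is $\theta_m(S,n)$ for some $m$. Therefore
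\[
\sigma_m\text{ is true}\iff\neg\chi(\se_{\sigma_m},S)\text{ for some }S\iff{\se_{\sigma_m}}\text{ violates }\Psi.
\]
By Theorem~\ref{t:univ}, the tame preorder $\se_{\sigma_m}$ falls under (a) if $\sigma_m$ is true, and under (b) if it is false.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{c:CH}]
By \citet{Si19}, CH holds if and only if there is a binary relation on $2^\N$ that relates every pair in at least one direction, and that relates each point to only countably many points. This is an existence statement without constants from $2^\N$, so Theorem~\ref{t:univ} applies. The last claim follows from the independence of CH, due to G\"odel and Cohen \citep[see][]{Je03}.
\end{proof}

\subsubsection{Theorem~\ref{t:large}}

\begin{proof}[\bf Proof of Theorem~\ref{t:large}]
(a) $\Rightarrow$ (b). Let $\Phi$ be the axiom, and let $\mu\geq2^{\aleph_0}$ bound the number of its subformulas and variables. By the downward L\"owenheim--Skolem theorem for infinitary logic \citep[see][]{Di75}, every $(M,\se)$ has a nonempty substructure of cardinality at most $2^\mu$ that agrees with it about $\Phi$. (Close a point under the mixing operations and under witnesses for subformulas of $\Phi$, in $\mu^+$ stages.) If $(M,\se)$ is $(2^\mu)^+$-locally representable, this substructure satisfies MR, and hence $\Phi$. So $(M,\se)$ satisfies $\Phi$, and hence MR.

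(b) $\Rightarrow$ (a). MR passes to convex subsets, so by (b) it is equivalent to $\kappa$-local representability. The atomic formulas true of a sequence of points determine the preordered mixture space they generate, up to isomorphism. For each length $\lambda<\kappa$ there is only a set of such descriptions. The required axiom says that no sequence fits any description that violates MR.

(c) $\Rightarrow$ (b). Every cardinal above an $\omega_1$-strongly compact one has the same property, so we may take $\kappa$ to be regular and $\omega_1$-strongly compact. Let $(M,\se)$ be $\kappa$-locally representable, and suppose $x\not\se y$. Let $I$ be the set of $A\subset M$ with $x,y\in A$ and $|A|<\kappa$. For each $A\in I$, choose an increasing mixture-preserving $u_A$ on $M(A)$ with $u_A(y)-u_A(x)=1$. The sets $\{A\in I:A\supset B\}$, for $B\in I$, generate a proper $\kappa$-complete filter. Extend it to a countably complete ultrafilter $\WW$.

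For each $z\in M$, the number $u_A(z)$ is defined for all $A$ in some member of $\WW$. By countable completeness it is bounded on some member of $\WW$, so it has a finite limit $u(z)$ along $\WW$. The function $u$ is mixture preserving and increasing, and $u(y)-u(x)=1$. The functions obtained in this way, together with a constant, witness MR.

(b) $\Rightarrow$ (c). Enlarging $\kappa$, we may assume that it is uncountable. Let $\FF$ be a proper $\kappa$-complete filter on a set $I$. Define a mixture preorder on $\R^I$ by
\[
f\se g\iff\{i:f(i)\geq g(i)\}\in\FF,
\]
and let $C$ be its positive cone.

We claim that it is $\kappa$-locally representable. Let $A\subset\R^I$ with $|A|<\kappa$. For each finite $A_0\subset A$, choose a countable dense subset of $C\cap\Span A_0$, in the Euclidean topology. We have chosen fewer than $\kappa$ functions in all, so the set $I_0$ on which they are all nonnegative lies in $\FF$. By density, evaluation at any $i\in I_0$ is increasing on $\Span A$. If $f\not\se g$, then $f(i)<g(i)$ for some $i\in I_0$, since $I_0\in\FF$. So these evaluations witness MR on $M(A)$, proving the claim.

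By (b), the preorder satisfies MR. Since $0\not\se1$, there is an increasing linear functional $L$ on $\R^I$ with $L(1)=1$. Put $m(E)=L(1_E)$. For $E\in\FF$ we have $1_E\sim1$, so $m(E)=1$. By Lemma~\ref{l:additive}(i), some set $E_0$ of positive measure cannot be split into two sets of positive measure. Then $\{E:m(E_0\setminus E)=0\}$ is an ultrafilter extending $\FF$. It is countably complete by Lemma~\ref{l:additive}(ii). Hence $\kappa$ is $\omega_1$-strongly compact.
\end{proof}

\begin{rem}\label{r:length}
With $\Phi$ and $\mu$ as above, the proof shows that $(2^\mu)^+$ is $\omega_1$-strongly compact. Extending the filter of co-bounded subsets of $(2^\mu)^+$, we obtain a countably complete nonprincipal ultrafilter, and hence a measurable cardinal $\nu\leq(2^\mu)^+$. Measurable cardinals are inaccessible \citep[see][Ch.~10]{Je03}, so $2^{\aleph_0}<\nu\leq\mu$. Thus $\Phi$ has at least $\nu$ subformulas or variables.
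\end{rem}

\section{Almost unanimity and countable independence}\label{s:positive}

Since MR itself cannot be axiomatized, we can either weaken the representation or strengthen the axioms. We give one result of each kind, with proofs in appendix~\ref{s:aux}.

\subsection{Almost unanimity}

Suppose that a set $\Omega$ is equipped with a family of \emph{negligible} subsets, which is nonempty, is closed under subsets and countable unions, and does not contain $\Omega$. A statement holds for \emph{almost all} $\omega$ if it fails only on a negligible set.

\begin{prop}\label{p:almost}
A preorder on a mixture space $M$ satisfies SI and MC if and only if there are such a set $\Omega$ and mixture-preserving functions $u_\omega\colon M\to\R$, for $\omega\in\Omega$, with
\[
x\se y\iff u_\omega(x)\geq u_\omega(y)\text{ for almost all }\omega.
\]
One can arrange that, whenever $x\succ y$, we have $u_\omega(x)>u_\omega(y)$ for almost all $\omega$.
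\end{prop}

This follows quickly from the countable-dimensional theorem of \citet{MMT21}. It is a counterpart of classical representations of Archimedean vector lattices by functions defined outside small sets \citep[see][]{LZ71}; for representations by filters in decision theory, see \citet{CVD23}. It identifies exactly what the classical axioms say once completeness is removed. What no universal axiom can determine, by Theorem~\ref{t:main}, is whether the negligible sets can be dispensed with.

\subsection{Countable independence}

Call $M$ \emph{$\sigma$-convex} if it is a bounded subset of a Banach space that is closed under countable convex combinations. Examples are the countably supported lotteries on any set, and the probability measures on any measurable space. On such a space the usual argument for independence, which appeals to compound lotteries, supports the following axiom.
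\axiom{CI}{If $x_n\se y_n$ for all $n$, and the weights $\alpha_n\geq0$ sum to $1$, then $\sum_n\alpha_nx_n\se\sum_n\alpha_ny_n$.}
For complete preferences, axioms of this type are studied by \citet{BG54} and \citet{Ru20}. Say that $\se$ is \emph{directed} if any two points have a common upper bound. This is much weaker than completeness.

\begin{thm}\label{t:CI}
For any mixture preorder on a $\sigma$-convex set, MC and CI together imply MR. If the preorder is directed, then MC and CI hold if and only if it has a multi-representation by bounded mixture-preserving functions.
\end{thm}

No condition on dimension or on Archimedean structure is needed. This gives a normatively motivated supplement to MC, of the kind sought by \citet{MMT21}. For countably supported lotteries, the bounded mixture-preserving functions are the expectations of bounded functions on prizes. So the second claim extends the theorem of Blackwell and Girshick from complete to directed preferences. The proof uses a series argument familiar from ordered Banach spaces \citep{An62,Ja70}.

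\appendix

\section{Coding}\label{s:coding}

We check the last claim of Theorem~\ref{t:univ}. A sentence with constants is given by a G\"odel number and a finite list of elements of $2^\N$. The other objects in section~\ref{s:univ} are built from sentences, numbers and elements of $2^\N$ by forming finite tuples, finite sets, and functions $\N^k\to\N$. Code tuples by interleaving, functions by their graphs, and finite sets by listing the codes of their members in lexicographic order, with a tag for the type of object. Then each object has a unique code in $2^\N$. The sets $X$, $Y$, $\Lambda$ and $Z$ have arithmetical sets of codes, and they do not depend on $\sigma$. To obtain $z^+$ and $z^-$, prefix $0$ or $1$ to the code of $z$, double each digit, and read the result as a ternary expansion. A lottery is coded by listing its prizes in increasing order, with their probabilities; this coding map is Borel.

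The following relations are now arithmetical in the codes of their arguments and of $\sigma$.
\begin{enumerate}[nosep,label=(\roman*)]
\item \emph{The relation $s\in P_A$.} The sentences and constants in a relevant instance of (C1)--(C5) can be read from the names of the finitely many variables in $A$, and the truth of a literal without $S$ is decidable from its code.
\item \emph{Membership in $\II$.} It is defined from (i) by quantifying over $s\in\N^A$ for a finite set $A$, which is a number quantifier.
\item \emph{The relation $p\se_\sigma q$.} From $p-q$ one reads off whether it equals $J(c)$ for some $c$, and if so, the vector $c$ and the least finite $E$ with $c\in\Span Z_E$. By Proposition~\ref{p:cone}(i), $p\se_\sigma q$ holds exactly when $c\in K_E$. The generators of $K_E$ are determined by finitely many questions of type (ii). Since $K_E$ is closed, $c\in K_E$ holds exactly when $c$ can be approximated arbitrarily well by nonnegative rational combinations of them.
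\end{enumerate}

\section{Proofs of auxiliary results}\label{s:aux}

\begin{proof}[\bf Proof of Lemma~\ref{l:transfer}]
For (i), fix $q\in\Delta$. Choose a finite $Z'\subset Z$ that contains every $z$ having a prize in the support of $q$, and such that $K'=K\cap\Span Z'$ is finitely generated. Suppose $p-q=\pm J(c)$ with $p\in\Delta$. If $z$ has a nonzero coefficient in $c$, then $p-q$ is negative at $z^+$ or at $z^-$. That prize lies in the support of $q$, so $z\in Z'$. The upper and lower sets of $q$ are therefore $\Delta\cap(q+J(K'))$ and $\Delta\cap(q-J(K'))$. Each is the intersection of a finite-dimensional simplex with a polyhedron, and so is a polytope.

For (ii), note that every $K$-positive functional can be transferred to the image of $J$ and extended linearly to $\Span\Delta$. This gives an increasing mixture-preserving function. Suppose $p\not\se_Kq$. If $p-q=J(c)$, then $c\notin K$, and the hypothesis gives an increasing mixture-preserving $U_{pq}$ with $U_{pq}(p)<U_{pq}(q)$. If $p-q$ is outside the image of $J$, we obtain such a function from a functional that vanishes on the image and is negative at $p-q$. These functions witness MR. A functional that is strictly positive on $K\setminus\{0\}$ gives a strictly increasing $U_0$. Then $U_0$ and the functions $U_{pq}+\epsilon U_0$, with $\epsilon>0$ small enough depending on $p$ and $q$, witness SMR.

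For (iii), the hypotheses give $\delta_{t^+}\succ_K\delta_{t^-}$. If $U$ is increasing and mixture preserving, then $z\mapsto U(\delta_{z^+})-U(\delta_{z^-})$ defines a $K$-positive functional. So $U(\delta_{t^+})=U(\delta_{t^-})$. This rules out both MR and AU.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:logic}]
Suppose $\theta(S)$ holds. Let $h$ assert exactly the sentences that are true for this $S$. For each true $\psi=\exists n\,\chi(n)$, let $h(W_{\psi,0})$ be a witness. For each true $\psi=\exists\xi\,\chi(\xi)$, choose a witness $x_0$ and put $h(W_{\psi,k})=x_0(k)$. For $x\neq x_0$, let $h(D_{\psi,x})$ be a place at which $x$ and $x_0$ differ. Give all remaining variables the value $0$. Then (C1)--(C5) hold.

Conversely, let $h$ be a solution, and let $S$ be the set of $x$ such that $h$ asserts $x\in S$. We show that every asserted sentence is true, by induction on the number of connectives and quantifiers. Rules (C2)--(C4) handle all cases except $\psi=\exists\xi\,\chi(\xi)$. In that case define $x\in2^\N$ by $x(k)\equiv h(W_{\psi,k})\pmod2$. If $\chi(x)$ were not asserted, (C5) would fail for $k=h(D_{\psi,x})$. So $\chi(x)$ is asserted, and is true by induction. By (C1), $\theta(S)$ holds.
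\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{l:additive}]
Being additive and nonnegative, $L$ is monotone. For (i), suppose that $E_1,E_2,\ldots$ are disjoint sets of positive measure. Let $\varphi\in\N^I$ be constant on each $E_n$, with value at least $n/m(E_n)$. Then $L(\varphi)\geq n$ for every $n$, which is impossible.

For (ii), we may assume that the null sets $E_1,E_2,\ldots$ are disjoint. Let $E$ be their union, and let $\varphi\in\N^I$ equal $n$ on $E_n$. Then $L(\varphi)\geq n\,m(\bigcup_{k\geq n}E_k)=n\,m(E)$ for every $n$. So $m(E)=0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:linear}]
If $h$ solves the constraint problem, then $h|_A\in P_A$ for every finite $A$. So $r(y)=y(h)$ is a strict solution of $\II$.

Now let $r$ be any solution of $\II$. We must construct a solution $h$. We first remove the slack from the inequalities, using the doubling argument of \citet{Hy41}. For $y=(A,\varphi)$, let $y^{(n)}=(A,2^n\varphi)$. The expression $y^{(n)}+y^{(n)}-y^{(n+1)}$ and its negative both evaluate to $0>-1$ at every $s$. Hence
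\[
|r(y^{(n+1)})-2r(y^{(n)})|\leq1.
\]
It follows that $L(y)=\lim_n2^{-n}r(y^{(n)})$ exists, and that $|L(y)-r(y)|\leq1$.

Suppose that $a_j\in\{-1,0,1\}$ and $\sum_ja_jy_j(s)\geq0$ for all $s\in P_{A_1\cup A_2\cup A_3}$. Then $\sum_ja_jy_j^{(n)}\geq-1$ belongs to $\II$ for every $n$. Dividing by $2^n$ and taking the limit gives $\sum_ja_jL(y_j)\geq0$. Writing $L_A(\varphi)$ for $L(A,\varphi)$, we deduce the following.
\begin{enumerate}[nosep,label=(\alph*)]
\item Each $L_A$ is additive and nonnegative.
\item $L_A(\varphi)=0$ if $\varphi$ vanishes on $P_A$.
\item If $A\subset B$, then $L_A(\varphi)=L_B(s\mapsto\varphi(s|_A))$.
\end{enumerate}
Since $3>2$, the constant function $3$ satisfies $r(\emptyset,3)\geq2$, and so $L_\emptyset(3)\geq1$. By (a) and (c), $L_A(1)>0$ for every $A$.

Let $m_A(E)=L_A(1_E)$, and let $Q_A$ be the set of $s\in\N^A$ with $m_A(\{s\})>0$. By Lemma~\ref{l:additive}(i), $Q_A$ is finite. Its complement is a countable union of null singletons, so is null by Lemma~\ref{l:additive}(ii). Hence $Q_A$ is nonempty. By (b), $Q_A\subset P_A$. If $A\subset B$ and $s\in Q_B$, then (c) gives $m_A(\{s|_A\})\geq m_B(\{s\})>0$, so $s|_A\in Q_A$.

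Consider the compact space $\prod_{x\in X}Q_{\{x\}}$. For finite $A$, the sets $\{h:h|_A\in Q_A\}$ are closed and nonempty, and they decrease as $A$ increases. So some $h$ lies in all of them. Then $h|_A\in P_A$ for every finite $A$, which means that $h$ meets every constraint.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:cone}]
Parts (i) and (ii) rest on one extension formula. Let $E\subset\Lambda$ be finite, let $u$ be a linear functional on $\Span Z_E$ that is nonnegative on $K_E$, and let $r\colon Y\to\R$ be any function. Put
\[
H=2u(t)+\sum_{v\in E}|u(f_v)-u(t)r(\bar v)|+\sum_{\substack{v,v'\in E\\v\neq v'}}|u(w_{vv'})|,
\]
which is nonnegative because $t\in K_E$. Extend $u$ to $\R^{(Z)}$ by setting, for $v\notin E$,
\[
u(f_v)=u(t)r(\bar v),\qquad u(g_v)=|E|H,\qquad u(w_{vv'})=H\quad(v'\in E),
\]
and by setting $u(w_{vv'})=0$ whenever $v'\notin E$.

The extension is nonnegative on every generator (G2). If $v\in E$, this is because the new terms are zero. If $v\notin E$, it is because at most $|E|$ of the terms $u(w_{vv'})$ equal $H$ and the rest are zero.

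Now consider a generator (G3), and write $d=\sum_ja_jr(\bar v_j)-b$. There are three cases.
\begin{enumerate}[nosep,label=(\arabic*)]
\item If all three copies lie in $E$, the value of $u$ is nonnegative by hypothesis.
\item If none lies in $E$, the value is $u(t)d$.
\item Otherwise, at least one of the terms $u(w_{v_jv_l})$ is new and equals $H$, and all the new terms of this kind are nonnegative. The two sums in the definition of $H$ cover the errors in the old terms $u(f_{v_j})$ and any negative old terms $u(w_{v_jv_l})$. So the value is at least $u(t)(2+d)$.
\end{enumerate}

For (i), take $r=0$, so that $2+d=2-b\geq0$. If $E'$ is $E$ together with one new copy, case (2) does not arise for the generators of $K_{E'}$. So $u$ extends to a functional that is nonnegative on $K_{E'}$. By induction the same holds for every finite $E'\supset E$. Now let $c\in K\cap\Span Z_E$. Then $c\in K_{E'}$ for some finite $E'\supset E$. Hence $u(c)\geq0$ for every $u$ that is nonnegative on $K_E$, and Farkas' lemma gives $c\in K_E$. The reverse inclusion is trivial. Taking $E=\emptyset$ shows that $-t\notin K$.

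For (ii), let $c\notin K$, and choose a finite $E$ with $c\in\Span Z_E$. By Farkas' lemma, some $u$ is nonnegative on $K_E$ and negative at $c$. Extend it using a solution $r$ of $\II$. Then $d\geq0$ for every generator (G3), so the extension is $K$-positive.

For (iii), let $r$ be a strict solution. Put $u(t)=1$, $u(f_v)=r(\bar v)$, $u(g_v)=1$ and $u(w_{vv'})=0$. This functional is strictly positive on every generator, and hence on $K\setminus\{0\}$.

For (iv), suppose that $u$ is $K$-positive and $u(t)\neq0$. We may scale so that $u(t)=1$. We construct a solution of $\II$. Each $y\in Y$ has uncountably many copies. So there is an integer $N_y$ such that infinitely many of its copies $v$ satisfy $|u(f_v)|\leq N_y$ and $u(g_v)\leq N_y$. Among these choose distinct copies $v_{y,1},v_{y,2},\ldots$ along which $u(f_v)$ converges, and call the limit $r(y)$.

Let $\sum_ja_jy_j\geq b$ belong to $\II$. Given $n\geq1$, put
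\[
F_j=\{v_{y_j,k}:jn<k\leq(j+1)n\}\qquad(j=1,2,3).
\]
These sets have $n$ elements each, and they are disjoint even if some of the $y_j$ coincide. For $j\neq l$, the generators (G2) give
\[
\frac1{n^2}\sum_{v\in F_j}\sum_{v'\in F_l}u(w_{vv'})\leq\frac1{n^2}\sum_{v\in F_j}u(g_v)\leq\frac{N_{y_j}}n.
\]
Averaging the generators (G3) over $(v_1,v_2,v_3)\in F_1\times F_2\times F_3$, we obtain
\[
\sum_ja_j\,\frac1n\sum_{v\in F_j}u(f_v)+\frac2n\sum_jN_{y_j}\geq b.
\]
As $n\to\infty$, this becomes $\sum_ja_jr(y_j)\geq b$. So $r$ solves $\II$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:almost}]
A preorder with such a representation plainly satisfies SI. Suppose $x\alpha y\succ z$ for all $\alpha\in(0,1]$. Outside a single negligible set, $u_\omega(x\frac1ny)\geq u_\omega(z)$ for all $n\geq 1$, and so $u_\omega(y)\geq u_\omega(z)$. Thus MC holds.

For the converse, we use the fact that a mixture preorder satisfying MC on a space of countable dimension satisfies SMR \citep[Thm.~2.3 and Prop.~5.2]{MMT21}. This applies to $M(A)$ for every nonempty countable $A\subset M$. Moreover, each mixture-preserving function on $M(A)$ extends to one on $M$.

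Let $\Omega$ be the set of pairs $\omega=(A,u)$, where $A\subset M$ is nonempty and countable, and $u$ is a mixture-preserving function on $M$ that is strictly increasing on $M(A)$. Put $u_\omega=u$. Call $N\subset\Omega$ negligible if there is a countable $B\subset M$ such that no $(A,u)\in N$ has $A\supset B$. Negligible sets are closed under subsets and countable unions, and by the fact just quoted, $\Omega$ is not negligible.

If $x\se y$, then $u(x)\geq u(y)$ for every $(A,u)$ with $x,y\in A$, and the inequality is strict if $x\succ y$. So the exceptions are negligible. If $x\not\se y$, then for every countable $B$, SMR on $M(B\cup\{x,y\})$ gives a pair $(A,u)\in\Omega$ with $A\supset B$ and $u(x)<u(y)$. So the exceptions are not negligible.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:CI}]
Assume MC and CI. Let $C\subset V$ be the positive cone, and put $D=\{x-y:x\se y\}$. This set contains $0$ and generates $C$. By CI, it is closed under countable convex combinations. The set $B=D-D$ is convex, symmetric and absorbing in the subspace $V_0=C-C$, so its gauge is a seminorm on $V_0$.

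We claim that $C$ is closed for this seminorm. Let $v\in V_0$ lie in its closure. For each $n\geq1$, choose $c_n\in C$ and $a_n,b_n\in D$ with $c_n-v=4^{-n}(a_n-b_n)$. Put $a=\sum_{n\geq1}2^{-n}a_n\in D$. Replacing $a_n$ by $0$ in this series shows that $a-2^{-n}a_n\in D$. Hence
\[
v+2^{-n}a=c_n+4^{-n}b_n+2^{-n}(a-2^{-n}a_n)\in C
\]
for every $n$. By convexity, $C$ contains the segment $(v,v+\frac12a]$. By MC it is algebraically closed, so $v\in C$.

If $v\in V_0\setminus C$, the Hahn--Banach theorem now gives a linear functional on $V_0$ that is bounded on $B$, nonnegative on $C$ and negative at $v$. Extend it linearly to $V$. If $v\in V\setminus V_0$, take a functional that vanishes on $V_0$ and is negative at $v$. These functionals, together with a constant function, give MR.

Suppose that $\se$ is also directed. If $z$ is an upper bound of $x$ and $y$, then $x-y=(z-y)-(z-x)\in B$. So $M-M\subset B$ and $V_0=V$, and all the functions just constructed are bounded on $M$.

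Conversely, suppose there is a multi-representation by bounded mixture-preserving functions. Then MC holds by Proposition~\ref{p:almost}, taking only the empty set to be negligible. For each $k$, a countable mixture can be written as
\[
\sum_n\alpha_nx_n=\sum_{n\leq k}\alpha_nx_n+\Big(\sum_{n>k}\alpha_n\Big)z_k
\]
with $z_k\in M$. Letting $k\to\infty$, we see that a bounded mixture-preserving $u$ satisfies $u(\sum_n\alpha_nx_n)=\sum_n\alpha_nu(x_n)$. This gives CI.
\end{proof}

\begin{thebibliography}{99}

\bibitem[And\^o(1962)]{An62}
T.~And\^o. On fundamental properties of a Banach space with a cone. \emph{Pacific Journal of Mathematics}, 12:1163--1169, 1962.

\bibitem[Aumann(1962)]{Au62}
R.~Aumann. Utility theory without the completeness axiom. \emph{Econometrica}, 30:445--462, 1962.

\bibitem[Bagaria and Magidor(2014a)]{BM14a}
J.~Bagaria and M.~Magidor. Group radicals and strongly compact cardinals. \emph{Transactions of the American Mathematical Society}, 366:1857--1877, 2014a.

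\bibitem[Bagaria and Magidor(2014b)]{BM14b}
J.~Bagaria and M.~Magidor. On $\omega_1$-strongly compact cardinals. \emph{Journal of Symbolic Logic}, 79:266--278, 2014b.

\bibitem[Ben-David et~al.(2019)]{BHMSY19}
S.~Ben-David, P.~Hrube\v{s}, S.~Moran, A.~Shpilka, and A.~Yehudayoff. Learnability can be undecidable. \emph{Nature Machine Intelligence}, 1:44--48, 2019.

\bibitem[Blackwell and Girshick(1954)]{BG54}
D.~Blackwell and M.~Girshick. \emph{Theory of Games and Statistical Decisions}. Wiley, 1954.

\bibitem[Chambers et~al.(2017)]{CES17}
C.~Chambers, F.~Echenique, and E.~Shmaya. General revealed preference theory. \emph{Theoretical Economics}, 12:493--511, 2017.

\bibitem[de~Cooman et~al.(2023)]{CVD23}
G.~de Cooman, A.~Van Camp, and J.~De Bock. The logic behind desirable sets of things, and its filter representation. arXiv:2302.08176, 2023.

\bibitem[Dickmann(1975)]{Di75}
M.~Dickmann. \emph{Large Infinitary Languages}. North-Holland, 1975.

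\bibitem[Dubra et~al.(2004)]{DMO04}
J.~Dubra, F.~Maccheroni, and E.~Ok. Expected utility theory without the completeness axiom. \emph{Journal of Economic Theory}, 115:118--133, 2004.

\bibitem[Eda and Abe(1987)]{EA87}
K.~Eda and Y.~Abe. Compact cardinals and abelian groups. \emph{Tsukuba Journal of Mathematics}, 11:353--360, 1987.

\bibitem[Evren(2008)]{Ev08}
\"O.~Evren. On the existence of expected multi-utility representations. \emph{Economic Theory}, 35:575--592, 2008.

\bibitem[Feller and Holy(2026)]{FH26}
R.~Feller and P.~Holy. Large cardinal characterizations via compactness for list colourings. arXiv:2608.20883, 2026.

\bibitem[Hausner(1954)]{Ha54}
M.~Hausner. Multidimensional utilities. In R.~Thrall, C.~Coombs, and R.~Davis, editors, \emph{Decision Processes}. Wiley, 1954.

\bibitem[Herstein and Milnor(1953)]{HM53}
I.~Herstein and J.~Milnor. An axiomatic approach to measurable utility. \emph{Econometrica}, 21:291--297, 1953.

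\bibitem[Hewitt(1950)]{He50}
E.~Hewitt. Linear functionals on spaces of continuous functions. \emph{Fundamenta Mathematicae}, 37:161--189, 1950.

\bibitem[Hyers(1941)]{Hy41}
D.~Hyers. On the stability of the linear functional equation. \emph{Proceedings of the National Academy of Sciences}, 27:222--224, 1941.

\bibitem[Jameson(1970)]{Ja70}
G.~Jameson. \emph{Ordered Linear Spaces}. Lecture Notes in Mathematics 141. Springer, 1970.

\bibitem[Jech(2003)]{Je03}
T.~Jech. \emph{Set Theory}. Springer, third edition, 2003.

\bibitem[Kannai(1963)]{Ka63}
Y.~Kannai. Existence of a utility in infinite dimensional partially ordered spaces. \emph{Israel Journal of Mathematics}, 1:229--234, 1963.

\bibitem[Klee(1953)]{Kl53}
V.~Klee. Convex sets in linear spaces. III. \emph{Duke Mathematical Journal}, 20:105--111, 1953.

\bibitem[Leonetti(2022)]{Le22}
P.~Leonetti. Expected multi-utility representations of preferences over lotteries. arXiv:2210.04739, 2022.

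\bibitem[Luxemburg and Zaanen(1971)]{LZ71}
W.~Luxemburg and A.~Zaanen. \emph{Riesz Spaces I}. North-Holland, 1971.

\bibitem[McCarthy et~al.(2021)]{MMT21}
D.~McCarthy, K.~Mikkola, and T.~Thomas. Expected utility theory on mixture spaces without the completeness axiom. \emph{Journal of Mathematical Economics}, 97, 2021. arXiv:2102.06898.

\bibitem[Ok and Weaver(2023)]{OW23}
E.~Ok and N.~Weaver. Lipschitz Bernoulli utility functions. \emph{Mathematics of Operations Research}, 48:728--747, 2023.

\bibitem[Russell(2020)]{Ru20}
J.~S. Russell. Non-Archimedean preferences over countable lotteries. \emph{Journal of Mathematical Economics}, 88:180--186, 2020.

\bibitem[Scott and Suppes(1958)]{SS58}
D.~Scott and P.~Suppes. Foundational aspects of theories of measurement. \emph{Journal of Symbolic Logic}, 23:113--128, 1958.

\bibitem[Shapley and Baucells(1998)]{SB98}
L.~Shapley and M.~Baucells. Multiperson utility. UCLA Working Paper 779, 1998.

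\bibitem[Sierpi\'nski(1919)]{Si19}
W.~Sierpi\'nski. Sur un th\'eor\`eme \'equivalent \`a l'hypoth\`ese du continu. \emph{Bulletin International de l'Acad\'emie des Sciences de Cracovie, S\'erie A}, 1--3, 1919.

\bibitem[Sierpi\'nski(1951)]{Si51}
W.~Sierpi\'nski. Sur quelques propositions concernant la puissance du continu. \emph{Fundamenta Mathematicae}, 38:1--13, 1951.

\bibitem[Todor\v{c}evi\'c and Vidny\'anszky(2021)]{TV21}
S.~Todor\v{c}evi\'c and Z.~Vidny\'anszky. A complexity problem for Borel graphs. \emph{Inventiones Mathematicae}, 226:225--249, 2021.

\end{thebibliography}

\end{document}
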